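\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}

\title{A dichotomy for maximum cliques in $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a multigraph $H$, the $H$-graphs, introduced by Bir\'o, Hujter and Tuza in 1992, are the intersection graphs of connected subgraphs of subdivisions of $H$. Chaplick et al.\ proved that Maximum Clique is polynomial on $H$-graphs when $H$ is a cactus, and APX-hard when $H$ has the double triangle as a minor. They left the other multigraphs open. We settle all of them, and show that there is exactly one further obstruction. If $H$ has $K_4$ or the double triangle as a minor, the problem is APX-complete. Otherwise a maximum weight clique can be found in time $O(n^4)$, knowing neither the representation nor $H$.

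The construction used for $K_4$ also shows that Maximum Clique is APX-complete on unit $2$-interval graphs, where only NP-hardness was known. Finally, the tractable classes admit a $2$-approximation for coloring that needs no representation.
\end{abstract}

\section{Introduction}

Let $H$ be a multigraph, called the \emph{host}. An \emph{$H$-graph} is a graph whose vertices can be mapped to connected subgraphs of a subdivision of $H$, so that two vertices are adjacent exactly when their subgraphs meet. These classes were introduced by Bir\'o, Hujter and Tuza~\cite{BHT}. A single edge as host gives the interval graphs, a cycle gives the circular-arc graphs, and all trees together give the chordal graphs. Every graph is an $H$-graph for some $H$, so the host measures how far a graph is from these classical cases.

For every fixed $H$, Maximum Independent Set and Minimum Dominating Set are polynomial on $H$-graphs~\cite{CTVZ,FGR}. The complexity of Maximum Clique, on the other hand, depends on the host. Since recognizing $H$-graphs is NP-hard for most hosts~\cite{CTVZ}, we specify in each result whether a representation is part of the input.

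\paragraph{Maximum Clique problem on $H$-graphs.}
The \emph{double triangle} $\Delta$ has three vertices and two parallel edges between any two of them. Chaplick, T\"opfer, Voborn\'ik and Zeman~\cite{CZ,CTVZ} showed that Maximum Clique is polynomial on $H$-graphs if $H$ is a cactus, and APX-hard if $\Delta$ is a minor of $H$. They left open the hosts in between. These include two vertices joined by three edges, all the graphs $K_{2,m}$ with $m\ge3$, the fans on at least four vertices, and $K_4$. To our knowledge, this gap has not been closed since.

Call a host \emph{narrow} if it has neither $K_4$ nor $\Delta$ as a minor. In this paper we prove that Maximum Clique is polynomial on $H$-graphs when $H$ is narrow, and APX-complete in all other cases (Theorem~\ref{thm:main}). In particular, excluding $\Delta$ is not enough. One algorithm handles all narrow hosts, of any size. It is \emph{robust} in the sense of Raghavan and Spinrad~\cite{RS}: on an arbitrary graph, it returns a maximum weight clique or correctly reports that the graph is outside the class.

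We follow the method of Bousquet and Heinrich~\cite{BH} for $B_2$-EPG graphs, the edge-intersection graphs of grid paths with at most two bends. Such graphs may have exponentially many maximal cliques, and so may circular-arc graphs. Bousquet and Heinrich cover all the cliques by polynomially many \emph{good} subgraphs. Each is described by a bounded number of intervals and can be solved by bipartite matching. Co-bipartite subgraphs had been used in this way for unit disk graphs~\cite{CCJ} and for multiple interval graphs~\cite{BHLR,FGO}. Our dichotomy says that the method is complete for $H$-graphs: unless $\mathrm{P}=\mathrm{NP}$, it works whenever any polynomial algorithm does.

The proof has two parts. The first shows that a narrow host can be swept, along a tree, by sets of two vertices, and these sets describe the good subgraphs. The second shows that $K_4$ carries five families of connected subgraphs whose non-adjacencies form a pentagon, which is enough to encode Maximum Cut.

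\paragraph{Multiple interval graphs.}
Francis, Gon\c{c}alves and Ochem~\cite{FGO} proved that Maximum Clique is APX-complete on $2$-interval graphs and on $3$-track graphs. For unit $2$-interval graphs and unit $3$-track graphs they obtained only NP-hardness. APX-hardness was recently proved for $B_3$-EPG graphs~\cite{B3}. In Section~\ref{sec:multi} we use our pentagon to prove APX-completeness for unit $2$-interval graphs. We also extend the dichotomy to graphs represented on several hosts at once. The approximability of unit $3$-track graphs is not settled here.

\paragraph{Coloring $H$-graphs.}
As in~\cite{BH}, a bound on the degeneracy gives a coloring algorithm that needs no representation. In Section~\ref{sec:col} we deduce that $\chi\le2\omega-1$ whenever the host is narrow.

\section{Preliminaries}

Hosts are finite and may have loops and parallel edges. Parallel edges are kept when taking minors. All other graphs are simple, and vertex weights are non-negative. We write $N[v]$ for the closed neighborhood of $v$.

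A \emph{region} of a host is a non-empty set of vertices that induces a connected subgraph. An \emph{$H$-representation} of $G$ is a subdivision $H'$ of $H$ together with a region $R_v$ of $H'$ for each $v\in V(G)$, such that distinct vertices $u,v$ are adjacent if and only if $R_u\cap R_v\neq\emptyset$. We may always assume that $H'$ is simple. Indeed, we can subdivide each edge twice more and add the new vertices to the regions that contain both ends of that edge.

A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. A maximum weight clique of such a graph is a maximum weight stable set of a bipartite graph, so one minimum cut computation finds it in time $O(n^3)$. We also use two classical facts: pairwise intersecting subtrees of a tree have a common vertex, and an intersection graph of subtrees has no induced $4$-cycle. The next lemma is standard as well.

\begin{lemma}\label{lem:minor}
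Let $H$ be a host.
\begin{enumerate}
\item If a loopless multigraph $J$ is a minor of $H$, then every $J$-representation can be turned in polynomial time into an $H$-representation of the same graph.
\item If $H$ is narrow, then so is every subdivision of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
A model of $J$ consists of disjoint regions $X_p$ of $H$ for $p\in V(J)$ and, for each edge $pq$ of $J$, its own edge of $H$ between $X_p$ and $X_q$. Subdivide these edges as in the $J$-representation, and replace $p$ by $X_p$ in every region. The new sets are regions, and the same pairs meet.

For the second point, let $H'$ arise from $H$ by subdividing one edge with a new vertex $s$. Suppose that $H'$ contains a model of $K_4$ or of $\Delta$. Both have minimum degree at least three, so $\{s\}$ is not a set of the model. Either $s$ is unused, or it lies in the same set as a neighbor and we contract an edge between them. In both cases we get a model in $H$.
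\end{proof}

\section{Pieces and two-point decompositions}\label{sec:dec}

A \emph{two-point decomposition} of a simple graph $H$ is a tree $T$ together with a \emph{bag} $B_t\subseteq V(H)$ of size at most two for each node $t$. Writing $T_p=\{t: p\in B_t\}$, we require that:
\begin{itemize}
\item for every vertex $p$, the set $T_p$ induces a non-empty subtree,
\item for every edge $pq$, the set $T_p\cup T_q$ induces a subtree.
\end{itemize}
Unlike in a tree decomposition, the ends of an edge may lie in two adjacent bags and in no common bag. This relaxation is the lenient tree decomposition of Lardas et al.~\cite{LPTZ}. The pair of minors $K_4,\Delta$ also occurs in Corey's characterization of tropical curves of hyperelliptic type~\cite{Corey}. We use no result from these two papers.

\subsection{Pieces}

Let $p,q$ be distinct vertices of a simple graph $P$. A \emph{branch} at $p,q$ is either the edge $pq$, or a component of $P-\{p,q\}$ together with all the edges incident with it and their ends. Every $p$--$q$ path lies in a single branch. We call $(P,p,q)$ a \emph{piece} if:
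\begin{itemize}
\item $P$ has no isolated vertex, and each of its edges lies on a $p$--$q$ path,
\item adding two new parallel edges between $p$ and $q$ gives a narrow multigraph.
\end{itemize}
The two new edges stand for the rest of the host.

\begin{lemma}\label{lem:piece}
If $(P,p,q)$ is a piece, then $P$ has a two-point decomposition in which $\{p,q\}$ is a bag.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $pq$ is the only edge, one bag suffices.

Suppose that $P$ has at least two branches at $p,q$. Each is a piece with fewer edges. Take a decomposition of each, and identify the nodes with bag $\{p,q\}$ given by the induction. Different branches share only $p$ and $q$, so this is a decomposition of $P$.

We can now assume that $P$ has one branch and at least two edges. Then $pq$ is not an edge, and $P-\{p,q\}$ is connected. Suppose that $P$ is $2$-connected. It then has two internally disjoint $p$--$q$ paths, each with an inner vertex. Take a shortest path of $P-\{p,q\}$ between their interiors. These three paths and one new edge $pq$ form a subdivision of $K_4$, a contradiction.

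So $P$ has a cut vertex. Since every edge lies on a $p$--$q$ path, the blocks of $P$ form a chain $P_1,\dots,P_r$ with $r\ge2$. More precisely, there are distinct vertices $p=z_0,z_1,\dots,z_r=q$ such that $P_i$ contains $z_{i-1}$ and $z_i$, and the cut vertices are $z_1,\dots,z_{r-1}$.

Suppose that both $P_1$ and $P_r$ have more than one edge. Then $P_1$ has two internally disjoint $z_0$--$z_1$ paths, and $P_r$ has two internally disjoint $z_{r-1}$--$z_r$ paths. Contract each of these four paths to an edge, and contract $P_2,\dots,P_{r-1}$ to a single vertex. With the two new edges between $p$ and $q$, we obtain $\Delta$, a contradiction.

By symmetry, we may thus assume that $P_1$ is the single edge $pz_1$. Contracting this edge shows that $(P-p,z_1,q)$ is a piece. Take a decomposition of it with a bag $\{z_1,q\}$, and attach to that bag a leaf with bag $\{p,q\}$. The set $T_q$ is still a subtree, and $T_p$ is adjacent to $T_{z_1}$. As $pz_1$ is the only edge at $p$, we have a decomposition of $P$.
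\end{proof}

\subsection{Decomposing a narrow host}

It remains to cut a narrow host into pieces.

\begin{lemma}\label{lem:dec}
Every narrow simple graph has a two-point decomposition.
\end{lemma}

\begin{proof}
Assume first that $H$ is $2$-connected. We look for two vertices $p,q$ such that every branch at $p,q$ is a piece. We can then apply Lemma~\ref{lem:piece} and identify the bags $\{p,q\}$. In a $2$-connected graph every edge lies on a $p$--$q$ path, so only the second condition on pieces has to be checked.

If $H$ is a cycle, any two vertices will do. Indeed, a path with two added edges has cycle rank two, while $K_4$ and $\Delta$ have cycle ranks three and four, and the cycle rank does not increase when taking minors.

Otherwise $H$ has two vertices $p,q$ joined by three internally disjoint paths. If two of them were in the same branch, then $H-\{p,q\}$ would contain a path between the interiors of two of the three paths. A shortest such path would complete them to a subdivision of $K_4$. So each branch $P$ is edge-disjoint from at least two of the three paths, and meets them only in $p$ and $q$. Contracting these two paths to edges shows that $P$ with two new edges $pq$ is a minor of $H$. Hence $(P,p,q)$ is a piece.

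Now let $H$ be arbitrary. Decompose each block, using a single bag for a block with at most two vertices. For each cut vertex $z$, create a node with bag $\{z\}$. In each block containing $z$, join this node to one node whose bag contains $z$. The result is a forest, and adding edges to make it a tree gives a decomposition of $H$.
\end{proof}

\section{Maximum clique in $H$-graphs}

This section proves our main result.

\begin{theorem}\label{thm:main}
Let $H$ be a fixed multigraph.
\begin{enumerate}
\item If $H$ has neither $K_4$ nor $\Delta$ as a minor, then a maximum weight clique of an $n$-vertex $H$-graph can be computed in time $O(n^4)$, without a representation.
\item Otherwise, Maximum Clique is APX-complete on $H$-graphs given with a representation.
\end{enumerate}
\end{theorem}

\subsection{Narrow hosts}

Fix a representation of $G$ on a host $H'$. For two vertices $p,q$ of $H'$, possibly equal, the \emph{good subgraph} $G_{pq}$ is induced by the vertices whose region contains $p$ or $q$. There are at most $|V(H')|^2$ good subgraphs, and each is co-bipartite. Two steps remain:
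\begin{itemize}
\item to show that good subgraphs cover all the cliques when the host is narrow,
\item to find such a cover without seeing the representation.
\end{itemize}
Both follow from the next lemma.

\begin{lemma}\label{lem:good}
Let $G$ be a non-empty $H$-graph, where $H$ is narrow. In every $H$-representation of $G$ on a simple subdivision, some closed neighborhood $N[v]$ is contained in a good subgraph.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:minor} and~\ref{lem:dec}, the subdivision has a two-point decomposition $T$. For $u\in V(G)$, let $S_u$ be the union of the sets $T_p$ over $p\in R_u$. Since $R_u$ is connected, $S_u$ is a subtree of $T$. Root $T$, and call the node of $S_u$ closest to the root its \emph{top}. Choose $v$ so that the top $t$ of $S_v$ is as deep as possible.

Let $u\in N[v]$. The regions $R_u$ and $R_v$ meet, so $S_u$ and $S_v$ have a common node $s$. Both tops are ancestors of $s$, and the top of $S_u$ is not deeper than $t$. So $t$ lies on the path from $s$ to the top of $S_u$, and $t\in S_u$. This means that $R_u$ contains a vertex of $B_t$. As $|B_t|\le2$, the lemma follows.
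\end{proof}

Applied to a clique, the lemma says that this clique lies in a good subgraph. It also says that $G$ has a \emph{bisimplicial} vertex, that is, a vertex whose closed neighborhood is co-bipartite. This property can be tested on $G$ alone. Eliminating such vertices is a standard technique (see~\cite{CS} for bisimplicial vertices, and~\cite{RS} for an edge version).

\begin{theorem}\label{thm:algo}
There is an algorithm that takes any vertex-weighted graph $G$ and, in time $O(n^4)$, either returns a maximum weight clique or correctly reports that $G$ is not an $H$-graph for any narrow $H$.
\end{theorem}

\begin{proof}
While the current graph is not empty, look for a bisimplicial vertex $v$, compute a maximum weight clique in $N[v]$, and delete $v$. Return the best clique found. Testing one vertex takes time $O(n^2)$, so each of the $n$ rounds takes time $O(n^3)$.

Induced subgraphs of $H$-graphs are $H$-graphs. So if some round finds no bisimplicial vertex, Lemma~\ref{lem:good} justifies the negative report. Otherwise, let $X$ be a maximum weight clique and let $v$ be its first deleted vertex. In that round $X\subseteq N[v]$, so the clique computed there is at least as heavy as $X$.
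\end{proof}

This proves the first point of Theorem~\ref{thm:main}.

\subsection{The remaining hosts}\label{sec:hard}

Good subgraphs still give an approximation for an arbitrary host.

\begin{lemma}\label{lem:approx}
Let $w$ be the maximum of $2$ and the treewidth of $H$. Given an $H$-representation, a maximum weight clique can be approximated within a factor $(w+1)/2$ in polynomial time.
\end{lemma}

\begin{proof}
The subdivision has a tree decomposition with bags of size at most $w+1$. The regions of a clique give pairwise intersecting subtrees, so one bag meets all these regions. Assign each vertex of the clique to a vertex of this bag in its region. The two heaviest classes carry at least a fraction $2/(w+1)$ of the weight, and they lie in one good subgraph. It suffices to solve every good subgraph.
\end{proof}

The following informal picture explains where hardness comes from. Group the regions according to the vertices of $H$ they contain. When two groups face each other across a single edge of $H$, adjacency is a comparison of two numbers, and guessing one point settles it. Across two edges, they can realize a complete bipartite graph minus a matching. This is the contrast between one row and two rows in~\cite{BH}. Co-bipartite subgraphs no longer suffice when pairs of the second kind form an odd cycle. In $\Delta$ they form a triangle. In $K_4$, on the vertices $1,2,3,4$, the groups
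\[
\{2,3\},\quad\{1\},\quad\{3,4\},\quad\{1,2\},\quad\{4\}
\]
form a pentagon.

We now define the graphs that these cycles encode. Let $F$ be a cubic graph on $\{1,\dots,n\}$, and let $\mathrm{mc}(F)$ be the size of its largest cut. For $\ell\in\{2,4\}$, the weighted graph $Q_\ell(F)$ consists of:
\begin{itemize}
\item for each $i$, a path on $\ell$ vertices of weight $3$, namely $a_ib_i$ if $\ell=2$, and $a_ic_id_ib_i$ if $\ell=4$,
\item for each ordered pair $(i,j)$ with $ij\in E(F)$, a vertex $x_{ij}$ of weight $1$, adjacent to $a_i$ and $b_j$.
\end{itemize}
The \emph{type} of a vertex is its letter.

\begin{lemma}\label{lem:cut}
The maximum weight of a stable set of $Q_\ell(F)$ is $3\ell n/2+\mathrm{mc}(F)$. From a stable set of weight $3\ell n/2+s$, one can compute in polynomial time a cut of $F$ with at least $s$ edges.
\end{lemma}

\begin{proof}
A stable set of the $i$th path has at most $\ell/2$ vertices, and at most $\ell/2-1$ if it avoids both ends. There is one of size $\ell/2$, say $A_i$, that contains $a_i$ but not $b_i$. There is also one, say $B_i$, that contains $b_i$ but not $a_i$.

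Given a cut $(U,W)$ of $F$, take $B_i$ for $i\in U$, take $A_j$ for $j\in W$, and take $x_{ij}$ for each edge $ij$ with $i\in U$ and $j\in W$. This set is stable, and its weight is $3\ell n/2$ plus the size of the cut.

Conversely, let $S$ be a stable set. If $S$ avoids both $a_i$ and $b_i$, replace its part on the $i$th path by $A_i$, and remove the at most three vertices $x_{ij}$ that it contains. The weight does not decrease. So we can assume that $S$ contains $a_i$ or $b_i$ for every $i$. Let $U=\{i:a_i\notin S\}$. If $x_{ij}\in S$, then $i\in U$. Moreover $b_j\notin S$, so $a_j\in S$ and $j\notin U$. The vertices of type $x$ in $S$ therefore correspond to distinct edges leaving $U$. The paths contribute at most $3\ell n/2$, so there are at least $s$ such edges.
\end{proof}

\begin{corollary}\label{cor:hard}
Fix $\ell\in\{2,4\}$ and a class of intersection graphs. Suppose that, for every cubic graph $F$, a representation of the complement of $Q_\ell(F)$ in this class can be built in polynomial time. Then unweighted Maximum Clique is APX-hard on the class, even when a representation is given.
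\end{corollary}

\begin{proof}
Use three copies of the object representing each vertex of weight $3$. A clique of the resulting graph yields a stable set of $Q_\ell(F)$ whose weight is at least its size. Conversely, a stable set yields a clique whose size is its weight. Since $\mathrm{mc}(F)\ge3n/4$, the optimum is at most $6n+\mathrm{mc}(F)\le9\,\mathrm{mc}(F)$. By Lemma~\ref{lem:cut}, a clique that misses the optimum by $\delta$ gives a cut that misses $\mathrm{mc}(F)$ by at most $\delta$. This is an L-reduction from Maximum Cut in cubic graphs, which is APX-hard~\cite{AK}.
\end{proof}

The next two lemmas share some notation. The vertices of the host are $1,2,\dots$. We subdivide each edge $pq$, where $p<q$, exactly $2n$ times, and number the resulting path $0,\dots,2n+1$ from $p$ to $q$. On this path, ${\le}\,s$ denotes the set $\{0,\dots,s\}$, and ${>}\,s$ denotes $\{s+1,\dots,2n+1\}$. Thus
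\begin{equation}\label{eq:rule}
{\le}\,s\ \text{ and }\ {>}\,s'\ \text{ are disjoint if and only if } s\le s'.
\end{equation}
We write $\bi=n+1-i$, so that $\bi\le\bar k$ means $i\ge k$.

Hardness for $\Delta$ is due to Chaplick et al.~\cite{CZ,CTVZ}. We include a short proof as a warm-up.

\begin{lemma}\label{lem:delta}
The complement of $Q_2(F)$ is a $\Delta$-graph.
\end{lemma}

\begin{proof}
On the two edges $12$, give $a_i$ the sets ${\le}\,i$ and ${\le}\,\bi$ respectively, and give $b_i$ the sets ${>}\,i$ and ${>}\,\bi$. On the two edges $13$, give $a_i$ the sets ${\le}\,i$ and ${\le}\,\bi$, and give $x_{ij}$ the sets ${>}\,i$ and ${>}\,\bi$. On the two edges $23$, give $b_j$ the sets ${\le}\,j$ and ${\le}\,\bj$, and give $x_{ij}$ the sets ${>}\,j$ and ${>}\,\bj$.

Each vertex receives a region, and regions of the same type share a vertex of $\Delta$. By~\eqref{eq:rule}, the disjoint pairs are exactly $a_ib_i$, $a_ix_{ij}$ and $b_jx_{ij}$.
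\end{proof}

\begin{lemma}\label{lem:k4}
The complement of $Q_4(F)$ is a $K_4$-graph.
\end{lemma}

\begin{proof}
The region of a vertex is the union of the sets in its row of the following table. The last column lists the vertices of $K_4$ that it contains.
\[
\begin{array}{c|cccccc|c}
 & 12 & 13 & 14 & 23 & 24 & 34 & \\ \hline
x_{ij} & {>}\,i & {>}\,\bi & & \text{all} & {\le}\,\bj & {\le}\,j & 2,3\\
a_i & {\le}\,i & {\le}\,\bi & {\le}\,n+i & & & & 1\\
c_i & & {>}\,\bi & {>}\,n+i & {>}\,i & {>}\,\bi & \text{all} & 3,4\\
d_i & \text{all} & & {\le}\,i & {\le}\,i & {\le}\,\bi & & 1,2\\
b_i & & & {>}\,i & & {>}\,\bi & {>}\,i & 4
\end{array}
\]
Each row is connected, and regions of the same type meet.

Consider first two types that are not consecutive in the cyclic order $x,a,c,d,b$. Types $x$ and $c$ share the vertex $3$, types $x$ and $d$ share $2$, types $a$ and $d$ share $1$, and types $c$ and $b$ share $4$. Types $a$ and $b$ share the vertex numbered $n+1$ on the edge $14$.

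Regions of consecutive types share no vertex of $K_4$. They can only meet on an edge for which both rows have an entry. By~\eqref{eq:rule}:
\begin{itemize}
\item $x_{ij}$ and $a_k$ are disjoint on $12$ iff $k\le i$, and on $13$ iff $k\ge i$;
\item $a_k$ and $c_i$ are disjoint on $14$ iff $k\le i$, and on $13$ iff $k\ge i$;
\item $c_k$ and $d_i$ are always disjoint on $14$; they are disjoint on $23$ iff $i\le k$, and on $24$ iff $i\ge k$;
\item $d_i$ and $b_k$ are disjoint on $14$ iff $i\le k$, and on $24$ iff $i\ge k$;
\item $b_k$ and $x_{ij}$ are disjoint on $34$ iff $j\le k$, and on $24$ iff $j\ge k$.
\end{itemize}
So the disjoint pairs are exactly the edges of $Q_4(F)$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Suppose that $\Delta$ or $K_4$ is a minor of $H$. Lemma~\ref{lem:minor}, together with Lemma~\ref{lem:delta} or Lemma~\ref{lem:k4}, gives in polynomial time an $H$-representation of the complement of $Q_2(F)$ or of $Q_4(F)$. The problem is APX-hard by Corollary~\ref{cor:hard}, and it belongs to APX by Lemma~\ref{lem:approx}. \qed

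\section{Multiple interval graphs}\label{sec:multi}

In a \emph{unit $2$-interval graph}, each vertex is represented by two intervals of the real line, and all intervals have the same length. The layout below is that of the NP-hardness proof in~\cite{FGO}, where it represents the complement of a grid-like graph. Our observation is that the two intervals of a vertex of type $x$ can carry unrelated indices.

\begin{theorem}
Maximum Clique is APX-complete on unit $2$-interval graphs given with a representation.
\end{theorem}

\begin{proof}
A $2$-approximation is given in~\cite{FGO}. For hardness we represent the complement of $Q_4(F)$ and apply Corollary~\ref{cor:hard}. We use intervals $[p,p+8n-1]$ with $p$ an integer. Two of them are disjoint exactly when their left ends differ by at least $8n$. The left ends are as follows.
\[
\begin{array}{c|ccccc}
 & x_{ij} & a_i & c_i & d_i & b_i\\ \hline
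\text{first} & 8n+i & i & 8n+i & i & 20n-i\\
\text{second} & 28n-j & 16n+i & 36n-i & 28n-i & 36n-i
\end{array}
\]
Vertices of the same type meet through their first intervals, and so do the pairs of types $x,c$ and $a,d$. The pairs $x,d$ and $c,b$ meet through their second intervals. The second interval of $a_i$ meets the first interval of $b_k$, since their left ends differ by less than $4n$.

The first interval of $x_{ij}$ or of $c_i$ misses both intervals of $a_k$ iff $k=i$, and the second one always misses them. The second interval of $x_{ij}$ or of $d_j$ misses both intervals of $b_k$ iff $k=j$, and the first one always misses them. Finally, the first intervals of $c_k$ and $d_i$ are disjoint iff $k\ge i$, their second intervals are disjoint iff $k\le i$, and a first interval of one never meets the second interval of the other.
\end{proof}

An \emph{$(H_1,\dots,H_t)$-graph} is the edge union of an $H_1$-graph, \dots, an $H_t$-graph on the same vertex set. When every host is a single edge, these are the $t$-track graphs. The next theorem extends the dichotomy to these classes. The covering argument for two trees goes back to Gy\'arf\'as and Lehel~\cite{GL}. The new case is that of a cycle and a path, which strengthens the hardness result of~\cite{FGO} for two cycles.

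\begin{theorem}
Let $t\ge2$, and let $H_1,\dots,H_t$ be connected multigraphs, each with at least one edge. On $(H_1,\dots,H_t)$-graphs given with a representation, Maximum Clique is polynomial if $t=2$ and both hosts are trees. In all other cases it is APX-hard.
\end{theorem}

\begin{proof}
Let $X$ be a clique represented on two trees $T_1$ and $T_2$. Deleting an edge of $T_1$ leaves two sides. Call a side \emph{bad} if it contains the regions of two members of $X$ that are disjoint in $T_2$. Members lying on opposite sides must meet in $T_2$. So two bad sides would give an induced $4$-cycle in an intersection graph of subtrees, which is impossible.

Orient each edge of $T_1$ towards its bad side if it has one, and arbitrarily otherwise. Let $p$ be a sink. No component of $T_1-p$ is bad, so the members of $X$ that avoid $p$ pairwise meet in $T_2$. They thus have a common vertex $q$ there. Hence $X$ lies in the co-bipartite graph induced by the vertices whose regions contain $p$ or $q$, and it suffices to try all pairs $p,q$.

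If $t\ge3$, the class contains the $3$-track graphs, on which the problem is APX-hard~\cite{FGO}. It remains to treat the case where $t=2$ and one host contains a cycle. By Corollary~\ref{cor:hard}, it is enough to represent the complement of $Q_4(F)$ on a cycle and a path.

Let $m=2n$, and take a cycle with vertex set $\mathbb Z_{5m}$. Number the types $x,a,c,d,b$ by $r=0,\dots,4$. A vertex of type $r$ receives the arc from $2rm+\lambda+1$ to $2(r+1)m+\rho$, together with an interval of the path, as follows.
\[
\begin{array}{c|ccccc}
 & x_{ij} & a_i & c_i & d_i & b_i\\ \hline
(\lambda,\rho) & (\bj,\bi) & (\bi,\bi) & (\bi,i) & (i,i) & (i,\bi)\\
\text{interval} & [j+1,m+i] & [m+i+1,2m+i] & [2m+i+1,3m] & [i+1,2m+i] & [0,i]
\end{array}
\]
All arcs of types $r$ and $r+2$ (modulo $5$) contain the vertex $(2r+1)m$. So only consecutive types can be non-adjacent. An arc of type $r$ misses an arc of type $r+1$ iff the value $\rho$ of the former is at most the value $\lambda$ of the latter.

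For the pairs $(x_{ij},a_k)$, $(a_i,c_k)$, $(c_k,d_i)$, $(d_i,b_k)$ and $(b_k,x_{ij})$, the arcs are therefore disjoint iff $i\ge k$, $i\ge k$, $i\ge k$, $k\ge i$ and $k\ge j$ respectively. The intervals are disjoint iff $i\le k$, $i\le k$, $i\le k$, $k\le i$ and $k\le j$ respectively. So the non-adjacent pairs are exactly the edges of $Q_4(F)$.
\end{proof}

\section{Colorings and $\chi$-boundedness}\label{sec:col}

Let $\chi(G)$ and $\omega(G)$ be the chromatic number and the clique number of $G$. Recall that $G$ is \emph{$k$-degenerate} if each of its non-empty induced subgraphs has a vertex of degree at most $k$. For a fixed host, $\chi$ is known to be linear in $\omega$, with a factor that depends on the treewidth of the host~\cite{CTVZ}. For narrow hosts, Lemma~\ref{lem:good} gives the factor $2$.

\begin{corollary}
Let $G$ be an $H$-graph on $n\ge1$ vertices, where $H$ is narrow. Then:
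\begin{itemize}
\item $G$ is $(2\omega(G)-2)$-degenerate, and $\chi(G)\le2\omega(G)-1$;
\item a coloring with fewer than $2\chi(G)$ colors can be computed in polynomial time from $G$ alone;
\item $G$ has a clique or a stable set with at least $\sqrt{n/2}$ vertices.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:good}, every non-empty induced subgraph has a vertex $v$ whose closed neighborhood is the union of two cliques. Both can be taken to contain $v$, so $v$ has degree at most $2\omega(G)-2$. Repeatedly delete a vertex of minimum degree, and color greedily in the reverse order. This uses at most $2\omega(G)-1<2\chi(G)$ colors. The largest color class has at least $n/(2\omega(G))$ vertices, and one of $\omega(G)$ and $n/(2\omega(G))$ is at least $\sqrt{n/2}$.
\end{proof}

\end{document}
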